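\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}

\newcommand{\V}{\mathsf{V}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title[A Continuum of Semiring Varieties by Exchanging Two Points]
{A Continuum of Semiring Varieties by Exchanging Two Points:
A Short Proof for $[\V(S),\V(S^0)]$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S^0$ be the result of adjoining a zero to an additively idempotent semiring $S$.
Gao, Ren and Zhao (arXiv:2609.24514) proved that the interval $[\V(S),\V(S^0)]$
contains a chain and an antichain of cardinality $2^{\aleph_0}$ whenever $\V(S)$ contains
the $3$-element semiring $S_7$ and satisfies a certain sequence of identities.
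Their proof depends on a homomorphism theorem for Kneser graphs, and through it on the
equality case of the Erd\H{o}s--Ko--Rado theorem.
We give a short proof of the full result in which this theory is replaced by a single
exchange of two points between the blocks of a partition.
The only result assumed is Birkhoff's theorem.
The applications to $S_7$ and to the Brandt semiring $B_2^1$ are included.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is an algebra $(S,+,\cdot)$
in which $+$ is a semilattice operation and $\cdot$ is an associative operation that
distributes over $+$ on both sides. It is ordered by setting $s\leq t$ when $s+t=t$.
We write $\V(\mathcal K)$ for the variety generated by a class $\mathcal K$ of ai-semirings.
By Birkhoff's theorem~\cite{bs}, its members are the homomorphic images of subalgebras of
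direct products of members of $\mathcal K$, or equivalently the models of the identities
of $\mathcal K$. The varieties lying between $\mathcal U$ and $\mathcal W$ form the
\emph{interval} $[\mathcal U,\mathcal W]$.

Much recent work on these varieties concerns the semiring $S_7$ of Table~\ref{tab:s7}.
Jackson, Ren and Zhao~\cite{jrz} discovered that its identities have no finite basis,
and the same is now known for each finite ai-semiring $S$ with $S_7\in\V(S)$~\cite{wyw,ys}.
One such semiring is $B_2^1$. It consists of six $2\times2$ matrices, namely the identity
matrix $1$, the matrix units $e_{11},e_{12},e_{21},e_{22}$ and the zero matrix, which we
call $\infty$. Its multiplication is the matrix product and its addition is the entrywise
product. The subset $\{1,e_{12},\infty\}$ is a copy of $S_7$.
There are $2^{\aleph_0}$ varieties below $\V(S_7)$~\cite{gjrz}, and as many between
$\V(S_7)$ and $\V(B_2^1)$~\cite{gry}.

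\begin{table}[ht]
\caption{Addition and multiplication in $S_7$}\label{tab:s7}
\begin{tabular}{c|ccc}
$+$ & $\infty$ & $a$ & $1$\\ \hline
$\infty$ & $\infty$ & $\infty$ & $\infty$\\
$a$ & $\infty$ & $a$ & $\infty$\\
$1$ & $\infty$ & $\infty$ & $1$
\end{tabular}\qquad
\begin{tabular}{c|ccc}
$\cdot$ & $\infty$ & $a$ & $1$\\ \hline
$\infty$ & $\infty$ & $\infty$ & $\infty$\\
$a$ & $\infty$ & $\infty$ & $a$\\
$1$ & $\infty$ & $a$ & $1$
\end{tabular}
\end{table}

Every ai-semiring $S$ extends to an ai-semiring $S^0=S\cup\{0\}$, where the new element
satisfies $s+0=0+s=s$ and $s0=0s=0$ for all $s\in S^0$. The signature remains $\{+,\cdot\}$.
The following question is part of \cite[Problem~7.4]{jrz}.

\begin{problem}\label{prob}
How many varieties lie between $\V(S_7)$ and $\V(S_7^0)$?
\end{problem}

Gao, Ren and Zhao~\cite{grz} showed that the answer is $2^{\aleph_0}$.
For each $k\geq3$ they introduced a variety $\mathcal V_k$, whose definition we recall
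below. Their main theorem \cite[Theorem~3.6]{grz} says that if
$\V(S_7)\subseteq\V(S)\subseteq\mathcal V_k$, then $[\V(S),\V(S^0)]$ has cardinality
$2^{\aleph_0}$ and contains a chain and an antichain of that cardinality.

Their proof is the only earlier one that we know. It uses the descriptions of the identities
of $S_7$~\cite{jrz} and of $S^0$~\cite{wrz}, and translates the problem first into
homomorphisms of hypergraphs and then into homomorphisms of Kneser graphs.
The decisive step is quoted from \cite[Lemma~7.9.3]{gr}, which rests on fractional
colourings and on the Erd\H{o}s--Ko--Rado theorem~\cite{ekr} with its equality case.
Homomorphisms of Kneser graphs play the same role in \cite{gao,gjrz}.

The purpose of this paper is to prove the theorem without any of these tools.
The Erd\H{o}s--Ko--Rado theorem deals with arbitrary intersecting families.
The families that come from the semiring problem have a much more convenient property:
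they contain exactly one block of every partition into equal parts.
Comparing two partitions is enough to identify such a family.
We retain from \cite{grz} the plan of separating one finite semiring for each prime by the
defining identities of $\mathcal V_k$.
Section~\ref{sec:T} constructs these semirings.
Section~\ref{sec:main} gives the exchange argument, proves the theorem
(Theorem~\ref{thm:main}) and applies it to $S_7$ and $B_2^1$.

We end this section with the notation. An integer $k\geq3$ is fixed throughout,
$P$ is the set of primes, and $[n]=\{1,\dots,n\}$.
For $m\geq2$, an \emph{$m$-set} is an $m$-element subset of $[km]$, and an
\emph{$m$-partition} is a partition of $[km]$ into $k$ blocks of size $m$.
Any collection of pairwise disjoint $m$-sets extends to an $m$-partition.
Take a variable $x_A$ for each $m$-set $A$ and one more variable $y$, and put
\[
\bt_m=\sum x_{A_1}x_{A_2}\cdots x_{A_k},\qquad \bq_m=\prod_A x_A .
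\]
The sum runs over all $m$-partitions, with their blocks listed in every possible order.
The product runs over all $m$-sets, in an arbitrary but fixed order.
Consider the identity
\[
\sigma_m\colon\qquad \bt_m+y^2\approx\bt_m+y^2+\bq_m .
\]
The variety $\mathcal V_k$ of \cite{grz} consists of the ai-semirings that satisfy
$\sigma_p$ for all $p\in P$. (There $\bt_m$ and $\bq_m$ are written
$\bt_{\mathbb H_{k,m}}$ and $\bq_{\mathbb H_{k,m}}$.)

\section{From $S_7$ to semirings of sets}\label{sec:T}

In this section we find a sequence of finite semirings that belong to $\V(S^0)$ whenever
$S_7\in\V(S)$. For $n\geq1$, let $T_n$ consist of a symbol $\infty$ and all subsets of
$[kn]$ with at least $n$ elements. Addition is idempotent, and the sum of two distinct
elements is $\infty$. The product of two disjoint sets is their union, and every other
product is $\infty$.

This is a slight enlargement of the Kneser hypergraph semiring of \cite{gjrz,grz}.
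The next lemma is routine; compare \cite[Proposition~2.6]{jrz} and
\cite[Corollary~2.2]{grz}.

\begin{lemma}\label{lem:member}
Let $S$ be an ai-semiring with $S_7\in\V(S)$. Then $T_n^0\in\V(S^0)$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Identify each $X\subseteq[kn]$ with the tuple in $S_7^{kn}$ that has entry $a$ on $X$ and
entry $1$ elsewhere. Let $J$ be the set of tuples having an entry $\infty$; it absorbs both
operations. The sum of two distinct sets lies in $J$. The product of two sets is their union
if they are disjoint, and lies in $J$ otherwise. So $J$ and the sets of size at least $n$
form a subalgebra, and collapsing $J$ to a point maps it homomorphically onto $T_n$.
Hence $T_n\in\V(S_7)\subseteq\V(S)$.

It follows that $T_n$ is a homomorphic image of a subalgebra $U$ of some power $S^I$ with
$I\neq\emptyset$. Adding the constant tuple $0$ to $U$ gives a subalgebra of $(S^0)^I$,
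and sending this tuple to $0$ extends the homomorphism to one onto $T_n^0$.
\end{proof}

\section{The exchange argument and continuum intervals}\label{sec:main}

In this section we prove the theorem. All the combinatorics that it requires is contained
in the following lemma. We abbreviate $C\cup\{i\}$ to $Ci$.

\begin{lemma}\label{lem:exchange}
Let $m\geq2$, and let $\mathcal F$ be a family of $m$-sets that contains exactly one block
of every $m$-partition. Then there is a point $i\in[km]$ such that $\mathcal F$ consists of
the $m$-sets containing $i$.
\end{lemma}

\begin{proof}
Pass from an $m$-set in $\mathcal F$ to an $m$-set outside $\mathcal F$ by replacing one
point at a time. At some step we obtain a set $C$ of size $m-1$ and distinct points
$i,j\notin C$ with $Ci\in\mathcal F$ and $Cj\notin\mathcal F$.

Let $A$ be any $m$-set with $i\notin A$. The set $A\cup C\cup\{i,j\}$ has at most $2m+1$
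points and $km\geq3m$, so some $D\subseteq[km]$ of size $m-1$ is disjoint from it.
Extend $Ci,Dj$ to an $m$-partition, and then exchange $i$ and $j$:
\[
\{Ci,\ Dj,\ E_3,\dots,E_k\},\qquad \{Cj,\ Di,\ E_3,\dots,E_k\}.
\]
Since $Ci\in\mathcal F$, the first partition shows that no $E_r$ is in $\mathcal F$.
Since $Cj\notin\mathcal F$, the second then shows that $Di\in\mathcal F$.
But $A$ and $Di$ are disjoint, so they are blocks of a common $m$-partition, and therefore
$A\notin\mathcal F$.

Thus in every $m$-partition the block belonging to $\mathcal F$ is the one containing $i$.
As every $m$-set is a block of some $m$-partition, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:separate}
Let $p$ and $q$ be primes. Then $T_q^0$ satisfies $\sigma_p$ if and only if $p\neq q$.
\end{proposition}

\begin{proof}
In $T_p^0$, substitute $A$ for each $x_A$ and $0$ for $y$. Then $\bt_p+y^2$ has the value
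$[kp]$, whereas $\bq_p$ has the value $\infty$ because some two distinct $p$-sets meet.
So $\sigma_p$ fails in $T_p^0$.

Conversely, suppose that $\sigma_p$ fails in $T_q^0$ under a substitution $\varphi$.
Then $\varphi(\bq_p)\neq0$, so no $\varphi(x_A)$ is $0$.
Also $\varphi(\bt_p)\neq\infty$, so no summand of $\bt_p$ has the value $\infty$.
Hence, for every $p$-partition $\{A_1,\dots,A_k\}$, the values
$\varphi(x_{A_1}),\dots,\varphi(x_{A_k})$ are pairwise disjoint subsets of $[kq]$.
Each has at least $q$ elements, so each has exactly $q$ elements and together they cover
$[kq]$.

For each $z\in[kq]$, Lemma~\ref{lem:exchange} therefore applies to the family
$\{A\mid z\in\varphi(x_A)\}$. It gives a point $g(z)\in[kp]$ such that
$z\in\varphi(x_A)$ exactly when $g(z)\in A$. Consequently
\[
q=|\varphi(x_A)|=\sum_{i\in A}|g^{-1}(i)|\qquad\text{for every $p$-set $A$.}
\]
Comparing two $p$-sets of the form $Ci$ and $Cj$, we see that
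$|g^{-1}(i)|=|g^{-1}(j)|$ for all $i,j\in[kp]$. So $p$ divides $q$, and $p=q$.
\end{proof}

We now obtain the theorem of Gao, Ren and Zhao.

\begin{thm}\label{thm:main}
Let $k\geq3$, and let $S$ be an ai-semiring with
$\V(S_7)\subseteq\V(S)\subseteq\mathcal V_k$.
Then $[\V(S),\V(S^0)]$ has exactly $2^{\aleph_0}$ members, and it contains a chain and an
antichain with $2^{\aleph_0}$ members each.
\end{thm}

\begin{proof}
For $Q\subseteq P$, put $\mathcal W_Q=\V(\{S\}\cup\{T_q^0\mid q\in Q\})$.
This variety lies in $[\V(S),\V(S^0)]$ by Lemma~\ref{lem:member}.
Since $S$ satisfies $\sigma_p$ for every prime $p$, Proposition~\ref{prop:separate} shows
that $\mathcal W_Q$ satisfies $\sigma_p$ precisely when $p\notin Q$.
Hence $\mathcal W_Q\subseteq\mathcal W_R$ if and only if $Q\subseteq R$.

Identify $P$ with $\mathbb Q$ by a bijection. As $r$ ranges over the real numbers, the sets
$\mathbb Q\cap(-\infty,r)$ give the required chain, and the sets $\mathbb Q\cap(r,r+1)$ give
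the required antichain. Finally, there are only countably many identities, and so at most
$2^{\aleph_0}$ varieties.
\end{proof}

\noindent\textbf{Remark.}
The statement of Lemma~\ref{lem:exchange} is known. It is the case of parameter $1$ in the
classification of Cameron--Liebler classes of sets by De Boeck, Storme and
\v{S}vob~\cite[Theorem~1.3]{dss}, who deduce it from the equality case of the
Erd\H{o}s--Ko--Rado theorem. What we contribute is the direct proof and its use here.
Its opening move, choosing a member and a nonmember that differ in one point, is familiar
from treatments of that equality case by Katona's circle method~\cite{kat}.
The count of the fibres of $g$ in Proposition~\ref{prop:separate} is the usual last step in
the proof of the homomorphism theorem for Kneser graphs \cite[Lemma~7.9.3]{gr}.

\medskip

For completeness we also derive the applications \cite[Corollaries~3.7 and~3.8]{grz},
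which include the answer to Problem~\ref{prob}.

\begin{corollary}
The conclusion of Theorem~\ref{thm:main} holds for every ai-semiring $S$ with
$\V(S_7)\subseteq\V(S)\subseteq\V(B_2^1)$. In particular, it holds for $S_7$ and for $B_2^1$.
\end{corollary}

\begin{proof}
We check that $B_2^1$ satisfies $\sigma_p$ for every prime $p$. Let $\varphi$ be a
substitution into $B_2^1$, and put $e=\varphi(\bt_p+y^2)$. We need $\varphi(\bq_p)\leq e$,
so we may assume that $e\neq\infty$. Every square in $B_2^1$ is a diagonal matrix, so $e$ is
diagonal, that is, $e\in\{1,e_{11},e_{22}\}$. The set of elements $s\leq e$ is then
$\{1,e\}$, which is closed under multiplication. It is thus enough to show that each
$s=\varphi(x_A)$ lies in $\{1,e\}$.

Choose a $p$-partition $\{A,A_2,\dots,A_k\}$, and let $r=\varphi(x_{A_2}\cdots x_{A_k})$.
Both $sr$ and $rs$ are values of summands of $\bt_p$, so they lie in $\{1,e\}$.
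If $s\neq1$, then $s$ is a matrix unit $e_{ij}$. The matrices $sr$ and $rs$ are then
singular, so $sr=rs=e=e_{\ell\ell}$ for some $\ell$. Since $sr$ vanishes outside row $i$ and
$rs$ vanishes outside column $j$, we get $i=j=\ell$, and $s=e$.
\end{proof}

\section{Conclusion}

We have proved the continuum theorem of \cite{grz}, under its original hypotheses and for
every $k\geq3$, from Birkhoff's theorem and one exchange of two points.
No theorem on graph homomorphisms or extremal set systems is needed, and neither is a
description of the identities of $S_7$ or $S^0$.
The nonfinite basis results in \cite[Section~4]{grz} are separate from this theorem, and we
have not considered them.

The assumption $k\geq3$ was used only to make room for the set $D$ in
Lemma~\ref{lem:exchange}. The lemma is false for $k=2$, since one may then choose freely one
set from each complementary pair of $m$-sets.

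\end{document}
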